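\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title{Maximal distance minimizers for a rectangle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The shortest closed connected sets whose closed $r$-neighborhood contains a given compact set $M\subset\R^2$ are called \emph{maximal distance minimizers}. Cherkashin, Gordeev, Strukov and Teplitskaya described them for a rectangle $M$ and small $r$ by a computer-assisted argument. We give a short proof of their theorem, in which one calibration identity replaces the regularity theory, the computer search and the analysis of topologies. The method also shows that the minimizer is unique up to symmetry.
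\end{abstract}

\section{Introduction}

Fix $r>0$. A closed set $\Sigma\subset\R^2$ \emph{covers} a point $y$ if $\dist(y,\Sigma)\le r$, and it covers a set if it covers each of its points. The next problem goes back to~\cite{BOS,MPS,PS}; see~\cite{CT,Tep} for surveys.

\begin{problem}\label{problem}
Given a compact set $M\subset\R^2$, minimize the length $\HH(\Sigma)$ over the closed connected sets $\Sigma$ that cover $M$.
\end{problem}

Its solutions are called \emph{minimizers}. We need only two facts about them, both from~\cite{PS}.
\begin{itemize}
\item Minimizers exist and have finite length.
\item A minimizer contains no cycle, that is, no simple closed curve.
\end{itemize}

We prove the following theorem. A rectangle is understood as a closed curve.

\begin{theorem}[Cherkashin--Gordeev--Strukov--Teplitskaya, 2021~\cite{CGST}]\label{main}
Let $M$ be a rectangle of perimeter $\Per$, and let $0<r<r_0(M)$. Then every minimizer $\Sigma$ is a tree made of the following $21$ segments (see Fig.~\ref{fig}).
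\begin{itemize}
\item[(i)] Near each vertex of $M$ there are four segments $[VW_1]$, $[VW_2]$, $[VQ_2]$, $[Q_2Q_1]$, and the angles at $V$ equal $2\pi/3$. After scaling by $1/r$, and up to reflection in the bisector, this part tends as $r\to0$ to the tree $T^*$ of Section~\ref{sec:model}. The angles at $W_1$ and $W_2$ are approximately $11\pi/12$, and the angle at $Q_2$ is approximately $0.98\pi$.
\item[(ii)] Along each of three sides of $M$ a segment joins the two points $W,W'$ of the form $W_i$ that are adjacent to this side. Along the fourth side there are two segments, namely $([Wy]\cup[yW'])\setminus B_r(y)$ for a point $y$ of this side.
\end{itemize}
Moreover, $\HH(\Sigma)=\Per-\kappa r+O(r^2)$, where $\kappa=8.473981\ldots$
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[very thick] (-6,-3.5) rectangle (6,3.5);
\foreach \sx in {-1,1}{
  \foreach \sy in {-1,1}{
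    \begin{scope}[xscale=\sx,yscale=\sy,shift={(-6,-3.5)}]
    \draw[blue,thick] (1.545,0.991)--(1.108,1.109)--(0.991,1.545)--(0.991,3.5);
    \draw[blue,thick] (1.108,1.109)--(0.707,0.707);
    \end{scope}
  }
}
\draw[blue,thick] (-4.455,2.509)--(4.455,2.509);
\draw[blue,thick] (-4.455,-2.509)--(-0.976,-3.283);
\draw[blue,thick] (4.455,-2.509)--(0.976,-3.283);
\draw[dotted] (1,-3.5) arc (0:180:1);
\fill (0,-3.5) circle (0.09) node[below]{$y$};
\node[above right] at (-4.6,-2.5) {$W$};
\node[above left] at (4.6,-2.5) {$W'$};
\node[below left] at (-6,-3.5) {$A$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.8]
\draw[very thick] (2.5,0)--(0,0)--(0,2.5);
\draw[dotted] (1,0) arc (0:90:1);
\draw[dotted] (0.414,0) arc (180:50:1);
\draw[dotted] (0,0.415) arc (-90:40:1);
\draw[dashed] (0,0)--(0.707,0.707)--(1.414,0)--(1.545,0.991);
\draw[dashed] (0.724,0.725)--(0,1.415)--(0.991,1.545);
\draw[blue] (1.545,0.991)--(2.5,0.991) (0.991,1.545)--(0.991,2.5);
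\draw[blue,very thick] (1.545,0.991)--(1.108,1.109)--(0.991,1.545);
\draw[blue,very thick] (1.108,1.109)--(0.724,0.725)--(0.707,0.707);
\node[below left] at (0,0) {$A$};
\node[below] at (1.414,0) {$P_1$};
\node[left] at (0,1.415) {$P_2$};
\node[above right] at (1.108,1.109) {$V$};
\node[above right] at (1.5,0.991) {$W_1$};
\node[above right] at (0.991,1.5) {$W_2$};
\node at (0.70,0.46) {$Q_1$};
\node at (0.66,0.95) {$Q_2$};
\end{tikzpicture}
\caption{A minimizer and its part near a vertex. Dashed segments have length $r$. The segment $[Q_1Q_2]$ has length about $0.025r$ and is too short to be seen.}
\label{fig}
\end{figure}

The only earlier proof we know is that of~\cite{CGST}. It builds on the regularity theory of minimizers and on the method developed in~\cite{horseshoe} for smooth curves. It then runs a search over a six-dimensional parameter space (about 350 hours of processor time) and ends with five cases, one of which needs a second computation in interval arithmetic. The only numerical work below is the evaluation of explicit elementary functions at two points, for which a pocket calculator suffices.

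Several ideas are taken from earlier work. The shape of the answer, the roles of the points $V,W_i,Q_i,Q$, and the plan of closing up $\Sigma$ at the cost $2r$ and studying one angle at a time come from~\cite{CGST}. Our relations~\eqref{balance} correspond to the stationarity conditions used there. Lemma~\ref{maxwell} is a variant of Maxwell's length formula~\cite{GP}. Using it as a lower bound is a simple case of calibration for the Steiner problem~\cite{MM}, and calibrating different families of competitors separately appears in~\cite{CP}. What is new is that the stationarity conditions yield a calibration valid for arbitrary competitors.

\paragraph{Structure of the paper.} Subsections~\ref{sec:notation} and~\ref{sec:steiner} fix the notation and collect elementary facts on trees. Theorem~\ref{main} is proved in Sections~\ref{sec:model}--\ref{sec:shape}. Section~\ref{sec:conclusion}, on uniqueness, is not needed for it.

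\paragraph{Outline of the proof.} In Section~\ref{sec:model} we construct $T^*$ together with forces that hold it in equilibrium. In Section~\ref{sec:corner} these forces express the excess of a competitor over $T^*$ as a sum of nonnegative terms. Hence $T^*$ is optimal, and almost optimal competitors are close to it. In Section~\ref{sec:closing} we close up a minimizer and cut it into four almost optimal competitors, which gives its length. In Section~\ref{sec:shape} we straighten these pieces and obtain the exact topology.

\subsection{Notation}\label{sec:notation}

We write $e(\varphi)=(\cos\varphi,\sin\varphi)$, $e_1=(1,0)$, $e_2=(0,1)$, and $u\times v=\det(u,v)$. The line $\R e_i$ is the \emph{$i$-th axis}, $[XY]$ is a segment of length $|XY|$, and $B_\rho(y)$ is an open disc. By convexity of the norm,
\begin{equation}\label{cover}
\text{if $X$ covers $y$ and $X'$ covers $y'$, then $[XX']$ covers $[yy']$.}
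\end{equation}

A compact connected set of finite length is the image of a Lipschitz path~\cite{AO}, so it is arcwise connected and locally connected. We call it a \emph{tree} if it has no cycle; it may have infinitely many branches. A tree $T$ is simply connected, and any two of its points $X,Y$ are joined by a unique arc $T[X,Y]$. The union of a point $V\in T$ with any family of components of $T\setminus\{V\}$ is again a tree.

\subsection{Steiner problem and a length formula}\label{sec:steiner}

From the Steiner problem we use the classical three-point case~\cite{GP}: if $\angle XYZ\ge2\pi/3$, then $[XY]\cup[YZ]$ is the unique shortest tree containing $X$, $Y$ and $Z$.

Let $T$ be a tree with a root $V$ and finitely many \emph{marks} $X\in T$. Different marks may occupy the same point. Each mark carries a vector $f_X$, its \emph{force}, and for a set $S$ of marks we put $f_S=\sum_{X\in S}f_X$. The \emph{type} of a point $z\in T\setminus\{V\}$ is the set of marks $X$ such that $z\in T[V,X]$. Any two types that occur are nested or disjoint.

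Let $l_S$ be the length of the set of points of type $S$. If a nonempty type $S$ occurs, this set is a half-open arc, the \emph{edge} $S$. We orient it away from $V$ and denote by $d_S$ the vector from its beginning to its end. If $S$ does not occur, we put $d_S=0$.

\begin{lemma}\label{maxwell}
$\displaystyle \HH(T)-\sum_X f_X\cdot(X-V)=l_\emptyset+\sum_{S\ne\emptyset}(l_S-f_S\cdot d_S)$.
\end{lemma}

\begin{proof}
We have $\HH(T)=\sum_S l_S$ and $X-V=\sum_{S\ni X}d_S$.
\end{proof}

Since $|d_S|\le l_S$, the terms on the right satisfy
\begin{equation}\label{terms}
l_S-f_S\cdot d_S\ge(1-|f_S|)\,l_S,\qquad\text{and}\qquad |d_S-l_Sf_S|^2\le2l_S(l_S-f_S\cdot d_S)\ \text{ if }|f_S|=1 .
\end{equation}

\section{The model tree}\label{sec:model}

In this section and the next one $r=1$ and $A$ is the origin. For $\theta\in I=[15.044\dg,15.045\dg]$ put
\[
u_1=e(-\theta),\qquad u_2=e(120\dg-\theta),\qquad u_0=e(240\dg-\theta),
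\]
so that $u_0+u_1+u_2=0$. Define acute angles $\psi,t,\omega$ and numbers $\lambda,\mu$ by
\[
\sin\psi=1-\sin\theta,\quad (\lambda+\mu)\,e(t)=e(\psi)+2(1-\cos\theta)\,e_1,\quad \mu\cos t=1-\cos\theta,\quad 2\omega=\psi+\theta-60\dg .
\]
Thus $\psi\approx47.77\dg$, $t\approx44.99\dg$ and $\omega\approx1.41\dg$.

We shall use five marks. Each mark $X$ has a \emph{center} $c_X$, which is either $A$ or a point $P_i=p_ie_i$ of the $i$-th axis, and a force $f_X=-|f_X|\,n_X$:
\[
\begin{array}{c|c|c|l|l}
X&c_X&f_X&\multicolumn{1}{c|}{|f_X|}&\multicolumn{1}{c}{n_X}\\ \hline
W_1&P_1&u_1-e_1&2\sin(\theta/2)\approx0.262&e(90\dg-\theta/2)\\
Q_1&P_1&\mu\,e(-t)&\mu\approx0.048&e(180\dg-t)\\
Q&A&-\lambda\,e(t)&\lambda\approx0.9988&e(t)\\
Q_2&P_2&u_0+e(\psi)&2\sin\omega\approx0.049&e(\psi-\omega-90\dg)\\
W_2&P_2&u_2-e_2&2\sin(15\dg-\theta/2)\approx0.260&e(15\dg-\theta/2)
\end{array}
\]
The definitions of $\psi,t,\lambda,\mu$ say exactly that
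\begin{equation}\label{balance}
f_Q+f_{Q_1}=-e(\psi),\qquad (f_{W_i}+f_{Q_i})\cdot e_i=0\quad(i=1,2).
\end{equation}
In particular $\sum f_X\cdot c_X=0$ for all $p_1,p_2$. Let $s=s(\theta)$ be the sum of the five numbers $|f_X|$. Then for any $p_1,p_2$ and any positions of the five marks
\begin{equation}\label{work}
\sum_X f_X\cdot X=-s+\sum_X|f_X|\bigl(1-n_X\cdot(X-c_X)\bigr).
\end{equation}

\begin{lemma}\label{model}
One can choose $\theta\in I$, the points $P_1,P_2$ and a point $V$ so that the five points $X=c_X+n_X$ have the following properties: $Q=Q_1$, and the vectors
\[
W_1-V,\quad W_2-V,\quad Q_2-V,\quad Q_1-Q_2
\]
are positive multiples of $u_1$, $u_2$, $u_0$, $-e(\psi)$ respectively. For this $\theta$ we have $4s+2=8.473981\ldots$
\end{lemma}

\begin{proof}
For each $\theta$ take
\[
p_1=2\cos t,\qquad p_2=\frac{\cos\omega-\sin(\psi-t)}{\cos\psi}.
\]
Then $Q=Q_1$ and $e(\psi)\times(Q_2-Q_1)=0$. Let $V$ be the common point of the lines $W_i+\R u_i$, $i=1,2$. As $u_0+u_1+u_2=0$, the quantity $G=u_0\times(Q_2-V)$ equals
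\[
u_0\times Q_2+u_1\times W_1+u_2\times W_2=p_1\sin\theta-p_2\cos\theta+\cos\frac\theta2-\cos\Bigl(15\dg-\frac\theta2\Bigr)+\cos\omega .
\]
At the ends of $I$ these formulas give the following rounded values.
\[
\begin{array}{c|c|c|c|c|c|c}
\theta&\psi&t&p_1&p_2&G&s\\ \hline
15.044\dg&47.76885\dg&44.99108\dg&1.414434&1.415271&-3.5\cdot10^{-5}&1.61849545\\
15.045\dg&47.76741\dg&44.98936\dg&1.414476&1.415225&+4.9\cdot10^{-5}&1.61849545
\end{array}
\]
So $G=0$ for some $\theta\in I$, and then $Q_2-V$ is parallel to $u_0$. Both $\psi$ and $t$ decrease in $\theta$, so they stay between the tabulated values. Therefore, with errors below $10^{-3}$,
\[
Q_1=(0.707,0.707),\qquad Q_2=(0.724,0.725),\qquad V=(1.108,1.109),
\]
\[
W_1=(1.545,0.991),\qquad W_2=(0.991,1.545),
\]
which shows that the four multiples are positive.

It remains to evaluate $s$. We differentiate in $\theta$, measured in radians. We have $|f_X|'=-(X-c_X)\cdot f_X'$, and $\sum c_X\cdot f_X'=0$ by~\eqref{balance}. Hence
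\[
s'=-W_1\cdot u_1'-W_2\cdot u_2'-Q_2\cdot u_0'-(Q_2-Q_1)\cdot\bigl(e(\psi)\bigr)'=G,
\]
because $-X\cdot u_j'=u_j\times X$ and the last term vanishes. As a function of $(\theta,\psi,t)$, the expression for $G$ has partial derivatives less than $5$ in absolute value on the tabulated range. Thus $|G|<10^{-3}$ on $I$, and $s$ varies on $I$ by less than $2\cdot10^{-8}$.
\end{proof}

From now on $\theta$ is the value given by the lemma, and $\kappa=4s+2$. We denote the points of the lemma by $V^*,W_i^*,Q_i^*,P_i^*$ and put
\[
T^*=[V^*W_1^*]\cup[V^*W_2^*]\cup[V^*Q_2^*]\cup[Q_2^*Q_1^*].
\]
By~\eqref{cover}, $Q_1^*$ covers $[AP_1^*]$ and $[Q_1^*Q_2^*]$ covers $[AP_2^*]$.

\section{Trees near a right angle}\label{sec:corner}

\begin{definition}
A \emph{corner tree} is a union $T=T_0\cup T_1\cup T_2$ of three trees, any two of which intersect exactly in a common point $V$, with chosen points $Z_1\in T_1$ and $Z_2\in T_2$, such that
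\begin{itemize}
\item $T_0$ covers $A$;
\item for $i=1,2$ there is a point $E_i$ of the $i$-th axis such that $T_i$ covers $E_i$ and $T$ covers $[AE_i]$.
\end{itemize}
Its \emph{excess} is $\eps(T)=\HH(T)-Z_1\cdot e_1-Z_2\cdot e_2+s$.
\end{definition}

We mark a corner tree as follows. Choose $Q\in T_0$ covering $A$. The points of $[AE_1]$ covered by $T_1$ and those covered by $T_0\cup T_2$ form two nonempty closed sets whose union is $[AE_1]$. So some $P_1\in[AE_1]$ is covered both by a point $W_1\in T_1$ and by a point $Q_1\in T_0\cup T_2$. Likewise, some $P_2\in[AE_2]$ is covered by points $W_2\in T_2$ and $Q_2\in T_0\cup T_1$. Together with $Z_1$ and $Z_2$ this gives seven marks, and $V$ is the root.

The types $\{Q,Q_1\}$ and $\{Q,Q_2\}$ cannot both occur. Reflecting in the bisector and exchanging the indices if necessary, \emph{we always assume that $\{Q,Q_2\}$ does not occur}. The five marks of Section~\ref{sec:model} keep their forces, and we put $f_{Z_i}=e_i$.

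\begin{lemma}\label{lower}
Every corner tree has $\eps(T)\ge0$. The tree $T^*$, with $Z_i=W_i^*$, has excess $0$.
\end{lemma}

\begin{proof}
The seven forces add up to $u_0+u_1+u_2=0$. So Lemma~\ref{maxwell} and~\eqref{work} give
\begin{equation}\label{identity}
\eps(T)=l_\emptyset+\sum_{S\ne\emptyset}(l_S-f_S\cdot d_S)+\sum_{X\ne Z_1,Z_2}|f_X|\bigl(1-n_X\cdot(X-c_X)\bigr).
\end{equation}
The terms of the last sum are nonnegative, since $|X-c_X|\le1$. By~\eqref{terms} it suffices to check that $|f_S|\le1$ for each type $S$ that occurs. An edge lies in $T_0$, $T_1$ or $T_2$, so $S$ is a subset of
\[
\{Q,Q_1,Q_2\},\qquad\{Z_1,W_1,Q_2\}\qquad\text{or}\qquad\{Z_2,W_2,Q_1\}.
\]
For the six \emph{main} types $\{Z_i\}$, $\{Z_i,W_i\}$, $\{Q,Q_1\}$, $\{Q,Q_1,Q_2\}$ the force $f_S$ is the unit vector $e_i$, $u_i$, $-e(\psi)$, $u_0$ respectively. For all other types $|f_S|<1$:
\begin{itemize}
\item if $S$ contains none of $Q,Z_1,Z_2$, then $|f_S|<0.32$;
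\item if $S=\{Q\}$, then $|f_S|=\lambda<1$;
\item in the four remaining cases $f_S$ is $e_1+f_{Q_2}$, $u_1+f_{Q_2}$, $e_2+f_{Q_1}$ or $u_2+f_{Q_1}$. Each of these is a unit vector plus a nonzero vector of length below $0.05$ that makes an angle above $120\dg$ with it.
\end{itemize}
For $T^*$, marked as in Lemma~\ref{model}, every term of~\eqref{identity} vanishes.
\end{proof}

\begin{lemma}\label{stable}
Along any sequence of marked corner trees with $\eps(T)\to0$ the following holds.
\begin{itemize}
\item[(i)] The points $V,W_i,Q_i,P_i$ tend to $V^*,W_i^*,Q_i^*,P_i^*$, the arcs $T[V,W_i]$ have bounded length, and eventually $Q_1,Q_2\in T_0$.
\item[(ii)] If points $y\in T[V,Z_i]$ lie on the axes, then eventually they lie on the $i$-th axis, and $y\cdot e_i\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) All terms of~\eqref{identity} tend to $0$. Hence $X-c_X\to n_X$ for the five marks. By~\eqref{terms}, $d_S=l_Sf_S+o(1+l_S)$ for the main types and $l_S\to0$ for the others. Let $a,b_0,b_i$ be the lengths of the edges $\{Q,Q_1\}$, $\{Q,Q_1,Q_2\}$, $\{Z_i,W_i\}$. From $X-V=\sum_{S\ni X}d_S$ we get
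\begin{align*}
Q_1-Q&=o(1),& Q_2-Q_1&=a\,e(\psi)+o(1+a),\\
W_i-V&=b_iu_i+o(1+b_i),& Q_2-V&=b_0u_0+o(1+b_0).
\end{align*}
Now $Q\to n_Q=Q_1^*$, so $Q_1\to Q_1^*$, then $P_1\to P_1^*$, and then $W_1\to W_1^*$. Since $P_2$ is on the second axis, the first coordinate of $Q_2$ tends to that of $Q_2^*$. This forces $a\to|Q_1^*Q_2^*|$, so $Q_2\to Q_2^*$, $P_2\to P_2^*$ and $W_2\to W_2^*$. Next,
\[
W_1-W_2=b_1u_1-b_2u_2+o(1+b_1+b_2),
\]
and $u_1,u_2$ are linearly independent. So $b_i\to|V^*W_i^*|$ and $V\to V^*$. Finally $b_0\to|V^*Q_2^*|>0$. Thus eventually the arcs from $V$ to $Q,Q_1,Q_2$ share an edge, and $Q_1,Q_2\in T_0$.

(ii) By (i), the arc $T[V,Z_i]$ eventually consists of the edge $\{Z_i,W_i\}$ followed by the edge $\{Z_i\}$. The first edge tends to $[V^*W_i^*]$, which misses the axes. So $y$ is on the second edge, whose beginning tends to $W_i^*$. The vector $d$ from this beginning to $y$ satisfies
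\[
|d|-d\cdot e_i\le l_{\{Z_i\}}-d_{\{Z_i\}}\cdot e_i\le\eps(T).
\]
In particular $d\cdot e_i\ge-\eps(T)$, so $y$ can only lie on the $i$-th axis. Then the component of $d$ orthogonal to $e_i$ has length above $0.9$, and the same inequality gives $d\cdot e_i\to+\infty$.
\end{proof}

\section{Closing up and cutting a minimizer}\label{sec:closing}

Let $M$ be a rectangle. We begin with a competitor. Place a copy of $T^*$, scaled by $r$, at one vertex, and reflect it to the other vertices in the two midlines of $M$. Along each side join the two adjacent points $W,W'$ by a segment. These segments are parallel to the sides, so by Lemma~\ref{lower} the total length is $\Per-4sr$. On one side, with midpoint $y$, replace $[WW']$ by $([Wy]\cup[yW'])\setminus B_r(y)$. The resulting set is connected and covers $M$ by~\eqref{cover}. Hence every minimizer satisfies
\begin{equation}\label{upper}
\HH(\Sigma)\le\Per-\kappa r+O(r^2).
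\end{equation}

It is enough to prove Theorem~\ref{main} for all sufficiently late terms of an arbitrary sequence of radii $r\to0$ and corresponding minimizers $\Sigma$. We fix such a sequence, omit its index, and discard initial terms when needed.

\begin{lemma}\label{near}
The sets $\Sigma$ tend to $M$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
They are uniformly bounded. By the theorems of Blaschke and Go{\l}\k{a}b~\cite[Chapter~3]{Fal}, each subsequence has a further subsequence converging to a compact connected set of length at most $\limsup\HH(\Sigma)\le\Per$. This set contains $M$, so it equals $M$.
\end{proof}

Let $O$ be the center of $M$.

\begin{lemma}\label{bridge}
Some point $y\in M$ has two nearest points $x,x'$ in $\Sigma$ such that the set
\[
\Sigma'=\Sigma\cup[xy]\cup[yx']
\]
contains exactly one cycle $\CC$, and $\CC$ winds around $O$.
\end{lemma}

\begin{proof}
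The tree $\Sigma$ avoids $O$, so the polar angle about $O$ has a continuous branch $\vartheta$ on $\Sigma$. For $\tau\in[0,2\pi]$ let $y(\tau)\in M$ have polar angle $\tau$. For an integer $k$, let $J_k$ be the set of those $\tau$ for which some point $x\in\Sigma$ nearest to $y(\tau)$ satisfies $|\vartheta(x)-\tau-2\pi k|\le\pi/2$.

The sets $J_k$ are closed, finitely many of them are nonempty, and their union is $[0,2\pi]$ because $r$ is small. At least two are nonempty, since $0\in J_k$ implies $2\pi\in J_{k-1}$. So some $\tau$ lies in $J_k\cap J_{k'}$ with $k\ne k'$. Put $y=y(\tau)$ and let $x\ne x'$ be the corresponding nearest points. The arc $[xy]\cup[yx']$ meets $\Sigma$ only at its ends. Together with $\Sigma[x,x']$ it forms the only cycle of $\Sigma'$, and this cycle has winding number $\pm(k-k')\ne0$ about $O$.
\end{proof}

Note that $\HH(\Sigma')\le\HH(\Sigma)+2r\le\Per$. At each vertex $A$ of $M$ we use coordinates with origin $A$, positive half-axes along the sides, and unit of length $r$.

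By Lemma~\ref{near} we can choose $\delta\ge r$ with $\delta\to0$ so that $\Sigma'$ lies in the frame $N=M+[-\delta,\delta]^2$, where the square has sides parallel to those of $M$. For a point $\xi\in M$ farther than $\delta$ from the vertices, the \emph{cut} at $\xi$ is the segment of length $2\delta$ centered at $\xi$ and orthogonal to $M$.

\begin{lemma}\label{cut}
In the middle third of each side there is a cut that meets $\Sigma'$ in a single point $Z$. These four cuts divide $\Sigma'$ into four corner trees, with the points $Z$ in the roles of $Z_1,Z_2$. The cycle $\CC$ is the union of the eight arcs $T[V,Z_i]$.
\end{lemma}

\begin{proof}
The frame with a cut removed is simply connected and avoids $O$, so every cut meets $\CC$. Let $\nu(\xi)\ge1$ be the number of points of $\Sigma'$ on the cut at $\xi$. Orthogonal projection does not increase length, even when multiplicity is counted~\cite[Chapter~7]{Mat}. Hence $\int\nu\,d\xi\le\HH(\Sigma')\le\Per$. As $\xi$ ranges over a set of length $\Per-8\delta$,
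\begin{equation}\label{single}
\nu(\xi)=1\ \text{ outside a set of length at most }8\delta.
\end{equation}
So the four cuts exist. They divide $N$ into four closed L-shaped regions. Their points $Z$ divide $\CC$ into four arcs, one in each region because $\CC$ meets every cut.

Let $T$ be the part of $\Sigma'$ in the region around $A$, and let $Z_1,Z_2$ be its points on the two bounding cuts. An arc of $\Sigma'$ can leave the region only through $Z_1$ or $Z_2$, and these two points are joined in $T$. So $T$ is connected. It does not contain $\CC$, so it is a tree. Let $E_i$ be the point of the $i$-th side at distance $r$ before the cut. Then $T$ covers $[AE_i]$, because the closed $r$-neighborhood of this segment lies in the region.

Choose $Q\in T$ covering $A$, and let $V$ be the common point of the three arcs of $T$ that join $Q,Z_1,Z_2$ in pairs. For $i=1,2$ let $T_i$ consist of $V$ and the component of $T\setminus\{V\}$ containing $Z_i$ (put $T_i=\{V\}$ if $Z_i=V$). Let $T_0$ consist of $V$ and all other components. Then $Q\in T_0$.

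It remains to show that $T_i$ covers $E_i$. Suppose, say, that $E_1$ is covered by a point $X\in T_0\cup T_2$. Take a cut on the first side that lies between $A$ and $X$ and avoids $V$. Within the region, it separates $Q$ and $Z_2$ from $X$ and $Z_1$. Depending on the position of $V$, it therefore meets both $T[V,Q]$ and $T[V,Z_2]$, or both $T[V,X]$ and $T[V,Z_1]$. In either case it contains two points of $T$. This holds for almost a third of the side at least, which contradicts~\eqref{single}.
\end{proof}

The excesses of the four corner trees add up to $(\HH(\Sigma')-\Per)/r+4s$. By Lemma~\ref{lower} and~\eqref{upper},
\[
\Per-4sr\le\HH(\Sigma')\le\HH(\Sigma)+2r\le\Per-4sr+O(r^2).
\]
This proves the length formula of Theorem~\ref{main}. It also shows that all four excesses tend to $0$, so Lemma~\ref{stable} applies at every vertex.

\section{The exact shape of a minimizer}\label{sec:shape}

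Rescale the whole picture so that $r=1$, and mark the four corner trees. The point $y$ lies on $\CC$, hence on one of the arcs $T[V,Z_i]$. By Lemma~\ref{stable}(ii), $y$ belongs to the side whose cut contains this $Z_i$, and its distance to the vertices of $M$ tends to infinity.

The set $\Sigma'$ consists of the four trees $T_0$ and four \emph{side trees}. A side tree $U$ is the union of the two trees $T_i$ that meet at the point $Z$ of a side. We bound the length of each of these eight pieces from below.

\paragraph{1. A side tree $U$.} It contains points $V$ and $W=W_i$ from one vertex of $M$, and similar points $V',W'$ from the next vertex. Put $Y=y$ if the side contains $y$, and $Y=Z$ otherwise. The point $Y$ lies on $U[V,V']$. It does not lie on $U[V,W]$ or $U[V',W']$, since these arcs have bounded length. So $Y$ splits $U$ into two trees, one containing $V,W,Y$ and the other containing $V',W',Y$.

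The direction from $W$ to $Y$ tends to $e_i$, and that from $V$ to $W$ tends to $u_i$. Hence $\angle VWY$ tends to $180\dg-\theta$ or to $150\dg+\theta$, and so does $\angle V'W'Y$. Both values exceed $120\dg$. By the three-point Steiner problem,
\begin{equation}\label{side}
\HH(U)\ge|VW|+|WY|+|YW'|+|W'V'|,
\end{equation}
with equality only if $U$ is the polygonal chain $VWYW'V'$.

\paragraph{2. A tree $T_0$.} It contains $V,Q,Q_1,Q_2$. Let $R$ be the common point of $\partial B_1(A)$ and $\partial B_1(P_1)$ that lies inside $M$; then $R\to Q_1^*$. Give the three marks new forces
\[
g_Q=\lambda'(A-R),\qquad g_{Q_1}=\mu'(P_1-R),\qquad g_{Q_2},
\]
determined by two conditions: $g_Q+g_{Q_1}$ is the unit vector directed from $Q_2$ to $R$, and $g_Q+g_{Q_1}+g_{Q_2}$ is the unit vector directed from $V$ to $Q_2$.

By Lemma~\ref{stable}(i), $g_X\to f_X$. So $\lambda',\mu'>0$, and $|g_S|<1$ for each type in $T_0$ other than the two main ones. The point $R$ is the unique minimum point of $X\mapsto g_Q\cdot X$ on $\overline{B_1(A)}$ and of $X\mapsto g_{Q_1}\cdot X$ on $\overline{B_1(P_1)}$. Therefore Lemma~\ref{maxwell} gives
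\begin{equation}\label{twig}
\HH(T_0)\ge\sum_X g_X\cdot(X-V)\ge(g_Q+g_{Q_1})\cdot(R-V)+g_{Q_2}\cdot(Q_2-V)=|VQ_2|+|Q_2R|.
\end{equation}
If equality holds, then $Q=Q_1=R$, only the two main edges have positive length, and they are straight by~\eqref{terms}. That is, $T_0$ is the chain $VQ_2Q_1$.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Take the union of the four chains $VQ_2R$ and the four chains $VWYW'V'$. On the three sides without $y$ replace $WYW'$ by $[WW']$, and on the fourth remove $B_1(y)$. The resulting set $\Sigma_0$ is connected and consists of $4\cdot4+3+2=21$ segments.

By~\eqref{cover}, $\Sigma_0$ covers $M$. Indeed, $R$ covers $[AP_1]$ and $[RQ_2]$ covers $[AP_2]$. The part of a side between its two points $P_i$ is covered by $[WW']$, or by the two segments that end on $\partial B_1(y)$. By~\eqref{side} and~\eqref{twig},
\[
\HH(\Sigma_0)\le\HH(\Sigma')-2\le\HH(\Sigma).
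\]
Since $\Sigma$ is a minimizer, all the inequalities used are equalities. Thus $\Sigma'$ is the union of the eight chains, $Z\in[WW']$ on the three sides without $y$, and $|xy|=|x'y|=1$. Hence $\Sigma=\Sigma'\setminus B_1(y)=\Sigma_0$.

Moving $V$ does not affect the covering just described. So $V$ minimizes the sum of the distances to $W_1,W_2,Q_2$, and the angles at $V$ equal $2\pi/3$. The convergence to $T^*$ is Lemma~\ref{stable}(i). The angles at $W_1$, $W_2$ and $Q_2$ tend to
\[
180\dg-\theta\approx164.96\dg,\qquad150\dg+\theta\approx165.04\dg,\qquad180\dg-2\omega\approx177.19\dg .
\]
In particular no two of the $21$ segments merge into one.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Uniqueness of the minimizer is discussed in~\cite[Section~7]{CGST} on the basis of a computer simulation. It follows quickly from the above, and so does the position of the gap.

\begin{proposition}
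For small $r$ the minimizer is unique up to the symmetries of $M$, and $y$ is the midpoint of a longest side.
\end{proposition}

\begin{proof}
Let $h_i$ be the distance from $W_i^*$ to the $i$-th axis. Since $\theta>15\dg$, we have $h_1=\cos(\theta/2)<\cos(15\dg-\theta/2)=h_2$. The four segments of $\Sigma$ near a vertex form a corner tree with $Z_i=W_i$. By Lemma~\ref{lower}, the number $\Delta=\HH(\Sigma)-\Per+\kappa r$ is at least the sum, over the sides, of the amounts by which $[WW']$ or the chain $WyW'$ is longer than its projection to the side. For a side of length $a$ on which $W,W'$ have indices $i,j$, this amount is at least
\[
\frac{(h_i\pm h_j)^2r^2}{2a}+o(r^2),
\]
with the plus sign for the side containing $y$ and the minus sign for the others. The competitor of Section~\ref{sec:closing}, with the gap on a longest side between two points of index $1$, gives $\Delta\le2h_1^2r^2/a_{\max}+o(r^2)$. Hence $y$ is on a longest side, $i=j=1$ on that side, and $i=j$ on each side. So the side containing $y$ determines the indices at all four vertices.

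Suppose that two minimizers have their gaps on the same side. Take the midpoints of their corresponding vertices, and of their corresponding points $P_i$ and $y$. By convexity, the resulting tree of $21$ segments covers $M$ and is not longer than they are. So it is a minimizer, and corresponding segments of the two given minimizers are parallel.

In the new tree, each constraint $|X-c|\le r$ between a vertex $X$ and its center $c\in\{A,P_1,P_2,y\}$ is an equality. Otherwise moving $X$ would shorten the tree, because the angles at $W_i$ and $Q_2$ are not straight and $[Q_2Q_1]$ is normal to neither circle through $Q_1$. As a disc is strictly convex, the vectors $X-c$ are the same for the two minimizers. Together with the directions of the segments, they determine in turn $Q_1,P_1,W_1,Q_2,P_2,W_2,V$ and $y$. So the two minimizers coincide. Applying this to $\Sigma$ and its mirror image shows that $y$ is the midpoint of its side.
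\end{proof}

\end{document}
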